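\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{Completeness of Zoll projective connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 53B10, 53C22}
\begin{abstract}
If the geodesics of a normal projective connection on a surface are
embedded circles, then they are complete. We prove this theorem of McKay
by counting the crossings of two geodesics, without using Epstein's
theorem and without assuming compactness. The word ``complete'' has to be
understood along geodesics: the normal projective connection of an
explicit Zoll metric is incomplete in the sense of Ehresmann.
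\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A closed geodesic of a projective connection need not be complete: its
projective parameter can carry a point through infinitely many circuits in
finite time. The main theorem of McKay \cite[Theorem 1]{McKay} rules this
out when all geodesics are closed and embedded. Call such a connection
\emph{Zoll}. The theorem asserts that Zoll normal projective connections
on surfaces are complete.

Two notions of completeness occur in \cite{McKay}. \emph{Geodesic
completeness} concerns the flows that run along geodesics.
\emph{Ehresmann completeness}, which is taken there as the definition,
concerns the flows of all constant vector fields. McKay's argument
establishes the first, and then invokes \cite[Lemma 7]{McKay}, which says
that the two are equivalent. They are not, and the theorem is true for one
and false for the other.

\begin{theorem}\label{thm:main}
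On any surface, compact or not, a Zoll normal projective connection is
geodesically complete.
\end{theorem}

\begin{theorem}\label{thm:example}
Some Riemannian metric on $S^2$ has a normal projective connection which is
Zoll but not Ehresmann complete.
\end{theorem}

So we do not prove McKay's statement with Ehresmann's definition; we
disprove it. Our main purpose is a short proof of
theorem~\ref{thm:main}.

The only earlier proof that we know is McKay's. It rests on the theorem of
LeBrun \& Mason \cite{LM} that the geodesics of a compact Zoll surface are
the fibers of a circle bundle, and that rests in turn on Epstein's deep
theorem \cite{Epstein} on foliations of compact 3-manifolds by circles. It
then passes through the manifold of geodesics, the classification of
projective connections on curves, and their parabolic symmetries. We need
none of these. We show that the length of the geodesic leaving a given
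point is a smooth function of its direction, using the implicit function
theorem, the intermediate value theorem and nested intervals. One linear
differential equation then gives completeness. Compactness of the surface,
a hypothesis of the result quoted in \cite{McKay}, comes out as a
corollary.

Several ingredients are borrowed. Following geodesics from one crossing of
a closed geodesic to the next goes back to Birkhoff \cite{Birkhoff}. Pries
\cite{Pries} counts such crossings on a Riemannian projective plane, where
he controls the periods by theorems of Wadsley and Montgomery. LeBrun \&
Mason \cite[Proposition 2.6]{LM}, after applying Epstein's theorem, use
the fact that an embedded circle winds at most once around an annulus.
Our observation is that this fact, the crossing count and a lemma of
Sierpi\'nski \cite{Sierpinski} together make Epstein's theorem
unnecessary. The relation between Jacobi vector fields and projective
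parameters is classical, and appears in both \cite{LM} and \cite{McKay}.
Clifton \cite{Clifton} and Erickson \& McKay \cite{EM} showed that
geodesic completeness does not imply Ehresmann completeness for affine
geometries; theorem~\ref{thm:example} exhibits the same phenomenon among
Zoll surfaces.

\section{Structure equations}
Everything is smooth, and surfaces have no boundary. Let
$G=\operatorname{PGL}(3,\R)=\operatorname{SL}(3,\R)$, and write $A^i_j$
for the entry of a matrix in row $i$ and column $j$, numbered $0,1,2$. In
$\PP^2$, let $o=[e_0]$ and let $\ell$ be the line through $[e_0]$ and
$[e_1]$. Let $G_0$ and $G_\ell$ be the stabilizers of $o$ and $\ell$, and
let $G_+=G_0\cap G_\ell$. Their Lie algebras are $\g_0,\g_\ell,\g_+$; thus
\[
\g_\ell=\{A\in\g : A^2_0=A^2_1=0\}.
\]

\begin{definition}
A \emph{projective connection} on a surface $M$ is a principal right
$G_0$-bundle $\pi:E\to M$ with a $\g$-valued 1-form $\Omega$ which is an
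isomorphism on each tangent space, satisfies
$r_h^*\Omega=h^{-1}\Omega h$ for $h\in G_0$, and takes the value $A$ on the
generator of the action of each $A\in\g_0$. For $A\in\g$, the
\emph{constant vector field} $\vec A$ is defined by $\Omega(\vec A)=A$.
The connection is \emph{Ehresmann complete} if every $\vec A$ is complete.
It is \emph{normal} if the last two rows of its curvature
$d\Omega+\Omega\wedge\Omega$ vanish.
\end{definition}

This is the usual normality \cite{KN,McKay}. In the notation of those
papers one asks that $K^i_{jk}=0$ and $K^i_{jil}=0$; on a surface the
second condition reads $K^1_{j12}=K^2_{j21}=0$, so that all $K^i_{jkl}$
vanish.

The \emph{development} of a path $u:\R\to E$ is the solution $g:\R\to G$
of the linear equation $\dot g=g\,\Omega(\dot u)$ with $g(0)=1$.

\begin{lemma}\label{lemma:flow}
Let $g$ be the development of $u$, and let $A\in\g$. Suppose that $\tau$
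is a smooth function on an interval, with $\tau(0)=0$ and
$g(\tau(s))\,o=e^{sA}o$. Then the flow line of $\vec A$ through $u(0)$ is
defined on that interval, and projects to $\pi(u(\tau(s)))$.
\end{lemma}
\begin{proof}
The element $h(s)=g(\tau(s))^{-1}e^{sA}$ lies in $G_0$. On the velocity of
the path $u(\tau(s))h(s)$, the form $\Omega$ takes the value
\[
\tau'\,h^{-1}\Omega(\dot u(\tau))h+h^{-1}h'
=\bigl(g(\tau)h\bigr)^{-1}\bigl(g(\tau)h\bigr)'=A.\qedhere
\]
\end{proof}

\section{Geodesics}
At each $u\in E$, the forms $\Omega^1_0,\Omega^2_0$ are pulled back from a
basis of $T^*_{\pi(u)}M$. Sending $u$ to the kernel of the second
identifies $E/G_+$ with the bundle $\PP TM$ of tangent lines. The subspace
$\g_\ell$ is $G_+$-invariant and contains $\g_+$ with codimension one, so
the condition $\Omega\in\g_\ell$ defines a line field on $\PP TM$. Its
leaves project to immersed curves in $M$, the \emph{geodesics}, and each
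leaf consists of the tangent lines of its geodesic. In particular, exactly
one geodesic is tangent to each line.

\begin{definition}
A projective connection is \emph{geodesically complete} if $\vec A$ is
complete for every $A\in\g_\ell$.
\end{definition}

These $\vec A$ include the geodesic flow of \cite{McKay}. Over each
geodesic, their flow lines project to those of all of the constant vector
fields of the projective connection induced on it. So our condition makes
every geodesic complete in the sense of \cite{McKay}.

Now suppose that the connection is Zoll. Choose any Riemannian metric on
$M$, only in order to parameterize the geodesics of the projective
connection by arc length. They become the trajectories of a smooth flow on
the unit tangent bundle. Given $p\in M$, let $c_\theta:\R\to M$ be the
geodesic leaving $p$ at angle $\theta$, and let $L(\theta)$ be the length
of the circle it traces. Then $c_\theta(t)$ is smooth in $(t,\theta)$, and
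equals $p$ just when $t\in L(\theta)\Z$.

\section{Jacobi vector fields}
\begin{lemma}\label{lemma:Jacobi}
Take a Zoll normal projective connection, and a point $p$ for which the
function $L$ is smooth. For $A\in\g_\ell$, the flow line of $\vec A$
through any $u_0\in\pi^{-1}(p)$ is defined for all time.
\end{lemma}
\begin{proof}
Measure angles from the line in $T_pM$ determined by $u_0$. As $\R^2$ is
contractible, the map $(t,\theta)\mapsto[\dot c_\theta(t)]\in E/G_+$ has a
lift $u:\R^2\to E$ with $u(0,0)=u_0$. Write
$u^*\Omega=P\,dt+Q\,d\theta$. Then $P\in\g_\ell$ and $P^1_0\ne0$. Let $a$
be the upper left $2\times2$ block of $P$, and let $q$ be the row vector
$(Q^2_0,Q^2_1)$. By normality, the last row of
$\partial_tQ-\partial_\theta P+PQ-QP$ vanishes. Its first two entries give
the Jacobi equation
\[
\partial_tq=qa-P^2_2\,q .
\]
From now on set $\theta=0$. The development $g$ of $u(t,0)$ lies in
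$G_\ell$, and its upper left block $b$ satisfies $\dot b=ba$, $b(0)=1$.
Hence
\[
q(t)=\lambda(t)\,q(0)\,b(t),\qquad
\lambda(t)=\exp\Bigl(-\int_0^tP^2_2\Bigr).
\]
As $\theta$ varies, the point $c_\theta(0)$ stays fixed while the tangent
line turns, so $Q(0)$ lies in $\g_0$ but not in $\g_+$. That is,
$q(0)=(0,\mu)$ with $\mu\ne0$, and therefore
\begin{equation}\label{eqn:Jacobi}
Q^2_0(t)=\mu\,\lambda(t)\,g^1_0(t).
\end{equation}
For each integer $m$, differentiate $c_\theta(mL(\theta))=p$ at
$\theta=0$. We find that $\partial_\theta c$ is tangent to $c_0$ at
$t=mL(0)$. So $Q^2_0$ vanishes there, and by \eqref{eqn:Jacobi} so does
$g^1_0$.

Write $g(t)o=[\cos\phi(t):\sin\phi(t):0]$, with $\phi$ smooth and
$\phi(0)=0$. Since $P\notin\g_0$, the derivative $\dot\phi$ never
vanishes. The numbers $\phi(mL(0))$, $m\in\Z$, thus form a strictly
monotone sequence of multiples of $\pi$. So $\phi$ is a diffeomorphism of
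$\R$, and $t\mapsto g(t)o$ is a covering map $\R\to\ell$. The path
$e^{sA}o$ stays in $\ell$, so it lifts to a function $\tau:\R\to\R$ with
$\tau(0)=0$. Apply lemma~\ref{lemma:flow}.
\end{proof}

\section{Counting crossings}
\begin{lemma}[Sierpi\'nski \cite{Sierpinski}]\label{lemma:Sierpinski}
A function $n$ from an interval to the positive integers, whose level sets
are closed in that interval, is constant.
\end{lemma}
\begin{proof}
Suppose that $n$ is nonconstant on a compact interval $J$. Given $k$, we
claim that $J$ has a compact subinterval on which $n$ is nonconstant and
omits the value $k$. If $n$ omits $k$ on $J$, take $J$. Otherwise, pick a
component of $J\setminus n^{-1}(k)$. It has an endpoint where $n=k$. Level
sets being closed, $n$ is nonconstant on this component, and hence on a
compact subinterval of it. Apply the claim for $k=1,2,\dots$ in turn. At a
common point of the resulting nested intervals, $n$ has no value.
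\end{proof}

\begin{proposition}\label{prop:length}
For a Zoll projective connection on an orientable surface, and any point
$p$, the function $L$ is smooth.
\end{proposition}
\begin{proof}
Angles can be measured from any direction, so it is enough to work on
$I=(0,\pi)$. Let $D$ be the circle traced by $c_0$. For $\theta\in I$, the
geodesic $c_\theta$ is different from $D$, so nowhere tangent to it, and
it returns periodically to $p\in D$. List the times $t\ge0$ at which it
crosses $D$:
\[
0=t_0(\theta)<t_1(\theta)<t_2(\theta)<\cdots .
\]
Each $t_k$ is smooth on all of $I$. Indeed, when $\theta$ varies slightly,
the implicit function theorem moves each transverse crossing smoothly and
allows no other at nearby times, while a compact arc disjoint from the
closed set $D$ stays disjoint from it.

We have $L(\theta)=t_{n(\theta)}(\theta)$, where $n(\theta)$ is the number
of crossings in one circuit. So it suffices to show that $n$ is constant,
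or, by lemma~\ref{lemma:Sierpinski}, that its level sets are closed.

Let $\theta_j\to\theta$ in $I$, with $n(\theta_j)=k$. By continuity
$c_\theta(t_k(\theta))=p$, so $t_k(\theta)=mL(\theta)$ for an integer
$m\ge1$. The embedded loops
$s\in\R/\Z\mapsto c_{\theta_j}(s\,t_k(\theta_j))$ converge in $C^1$ to the
circle $c_\theta$ traversed $m$ times. By orientability, that circle has a
tubular neighborhood $(\R/\Z)\times\R$. For large $j$, the $j$-th loop
lies in this neighborhood and its first coordinate is a covering map of
degree $m$. So it can be reparameterized as an embedding
\[
x\in\R/m\Z\longmapsto(x\bmod1,\;y(x)).
\]
The difference $y(x+1)-y(x)$ is nonpositive at a maximum of $y$ and
nonnegative at a minimum, so it vanishes at some $x$. Then $x$ and $x+1$
have the same image, which forces $m=1$. Hence $n(\theta)=k$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
If $M$ is orientable, combine proposition~\ref{prop:length} with
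lemma~\ref{lemma:Jacobi}. If not, pull the connection back to the
orientation double cover. The geodesics there are components of preimages
of embedded circles, so are embedded circles, and flow lines of $\vec A$
project to flow lines of $\vec A$.
\end{proof}

As a byproduct we can answer a question raised by LeBrun \& Mason
\cite[\S4]{LM2}, using their own degree argument \cite[Lemma 2.8]{LM}.

\begin{corollary}
A connected surface with a Zoll projective connection is compact.
\end{corollary}
\begin{proof}
We can assume that $M$ is orientable. By proposition~\ref{prop:length},
the region $t\le L(\theta)/2$, in polar coordinates on $T_pM$, is a closed
disk. The map $(t,\theta)\mapsto c_\theta(t)$ takes equal values at
opposite boundary points, so it gives a continuous map $\PP^2\to M$. Only
the center goes to $p$. Near the center the map is $v\mapsto v+O(|v|^2)$
in a suitable chart, so has local degree one. Therefore, with $\Z/2$
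coefficients, the composition
$H_2(\PP^2)\to H_2(M)\to H_2(M,M\setminus p)$ is nonzero. But a connected
noncompact surface has $H_2=0$.
\end{proof}

\section{An incomplete example}
We look for a Zoll metric with a circle of latitude that develops like a
horocycle of the hyperbolic plane. A horocycle is a conic with one point
removed, and a one-parameter group rotating the conic reaches the missing
point in finite time.

\begin{proof}[Proof of theorem~\ref{thm:example}]
On the bundle of oriented orthonormal frames of an oriented Riemannian
surface with Gauss curvature $K$, the structure equations are
\[
d\omega^1=\gamma\wedge\omega^2,\qquad
d\omega^2=-\gamma\wedge\omega^1,\qquad
d\gamma=-K\,\omega^1\wedge\omega^2 .
\]
They show that the curvature of
\[
\Omega=\begin{pmatrix}
0&-K\omega^1&-K\omega^2\\
\omega^1&0&-\gamma\\
\omega^2&\gamma&0
\end{pmatrix}
\]
vanishes in the last two rows. Extending the structure group from
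$\operatorname{SO}(2)$ to $G_0$ gives the normal projective connection of
the metric. Its geodesics, $\omega^2=\gamma=0$, are those of the metric.

We use Zoll's classical examples \cite[Corollary 4.16]{Besse}: if
$f:[-1,1]\to(-1,1)$ is smooth and odd, and $f(1)=0$, then
\[
(1-z^2)\,d\psi^2+\frac{(1+f(z))^2}{1-z^2}\,dz^2,
\]
in cylindrical coordinates $(\psi,z)$, is a smooth metric on $S^2$ whose
geodesics are all simple closed curves. In the frame along the coordinate
directions,
\[
\omega^1=\sqrt{1-z^2}\,d\psi,\quad
\omega^2=\frac{(1+f)\,dz}{\sqrt{1-z^2}},\quad
\gamma=\frac{z\,d\psi}{1+f},\quad
K=\frac{1+f-zf'}{(1+f)^3}.
\]
Take
\[
f(z)=2\sqrt2\,z\,(1-z^2)(2z^2-1).
\]
This is allowed, since $f(\sin\alpha)=-\cos\alpha\,\sin(4\alpha)/\sqrt2$.
On the circle $z=1/\sqrt2$ we have $f=0$ and $zf'=2$, so that $K=-1$,
$\gamma=\omega^1$ and $\omega^2=0$. Let $u(t)$ be our frame, moving around
this circle at unit speed. Set
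\[
N=\begin{pmatrix}0&1&0\\1&0&-1\\0&1&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&-1&0\\1&0&-3\\0&1&0\end{pmatrix}.
\]
Then $\Omega(\dot u)=N$, so the development of $u$ is $e^{tN}$.
Differentiation confirms that
\[
e^{tN}e_0=\begin{pmatrix}1+\frac12t^2\\ t\\ \frac12t^2\end{pmatrix},
\qquad
e^{sA}e_0=\begin{pmatrix}\cos^2s+\frac12\sin^2s\\ \sin s\cos s\\
\frac12\sin^2s\end{pmatrix}.
\]
Hence $e^{sA}o=e^{(\tan s)N}o$ for $|s|<\pi/2$. By lemma~\ref{lemma:flow},
the flow line of $\vec A$ through $u(0)$ projects at time $s$ to the point
at arc length $\tan s$ along the circle. This point has no limit as
$s\to\pi/2$, so $\vec A$ is incomplete.
\end{proof}

\section{Conclusions}
The proof of \cite[Lemma 7]{McKay} treats the vertical constant vector
fields and the conjugates of the geodesic flow. These span the constant
vector fields, but a sum of complete vector fields can be incomplete, and
theorems~\ref{thm:main} and~\ref{thm:example} show that this happens.
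McKay's separate theorem on positive Ricci curvature
\cite[Theorem 2]{McKay}, which we have not treated, passes through the same
lemma. Its proof therefore gives completeness of geodesics, and we do not
know whether Ehresmann completeness holds there. Nor do we know which Zoll
normal projective connections are Ehresmann complete.

\begin{thebibliography}{99}
\bibitem{Besse} A.~L. Besse, \emph{Manifolds all of whose geodesics are
closed}, Springer, Berlin, 1978.
\bibitem{Birkhoff} G.~D. Birkhoff, \emph{Dynamical systems with two degrees
of freedom}, Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.
\bibitem{Clifton} Y.~H. Clifton, \emph{On the completeness of Cartan
connections}, J. Math. Mech. \textbf{16} (1966), 569--576.
\bibitem{Epstein} D.~B.~A. Epstein, \emph{Periodic flows on
three-manifolds}, Ann. of Math. (2) \textbf{95} (1972), 66--82.
\bibitem{EM} J.~W. Erickson and B. McKay, \emph{Inequivalence of the various
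notions of completeness for Cartan geometries}, arXiv:2606.00354.
\bibitem{KN} S. Kobayashi and T. Nagano, \emph{On projective connections},
J. Math. Mech. \textbf{13} (1964), 215--235.
\bibitem{LM} C. LeBrun and L.~J. Mason, \emph{Zoll manifolds and complex
surfaces}, J. Differential Geom. \textbf{61} (2002), 453--535.
\bibitem{LM2} C. LeBrun and L.~J. Mason, \emph{Nonlinear gravitons, null
geodesics, and holomorphic disks}, arXiv:math/0504582.
\bibitem{McKay} B. McKay, \emph{Complete projective connections},
arXiv:math/0504082.
\bibitem{Pries} C. Pries, \emph{If all geodesics are closed on the
projective plane}, arXiv:0710.0951.
\bibitem{Sierpinski} W. Sierpi\'nski, \emph{Un th\'eor\`eme sur les
continus}, T\^ohoku Math. J. \textbf{13} (1918), 300--303.
\end{thebibliography}
\end{document}
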